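\documentclass[reqno,12pt]{amsart}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\beps}{\bar\varepsilon}
\newcommand{\Dc}{D_\circ}
\newcommand{\cE}{\mathcal E}

\begin{document}
\title{A global solution of the circularization problem for the Kepler problem with monotone drag}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we determine when a resisting medium makes Kepler orbits circular, a question studied by Poincar\'e. We allow any drag coefficient $D(r,s)$ that is nonincreasing in the distance $r$ and nondecreasing in the speed $s$, and any initial condition with nonzero angular momentum. The answer depends only on the value $\Dc(a)=D(a,a^{-1/2})$ on small circular orbits. If $1\ll \Dc(a)\ll a^{-3/2}$ as $a\to0$, then the eccentricity tends to zero along every bounded solution. If $\Dc$ is bounded, this happens along exactly one solution, up to symmetries. In all other cases it happens along none. Moreover, if $a^{3/2}\Dc(a)\to\lambda>0$, then the eccentricity of every bounded solution tends to $\min\{1,2\lambda\}$. For the classical power laws, circularization was previously known on some open set of initial conditions. We prove the conjecture of Kristiansen and Ortega that their description holds on the whole collision set, and we determine exactly when unbounded solutions exist.

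\bigskip
\noindent\textbf{keywords.} Kepler problem, drag, circularization, Lyapunov functions, global dynamics.
\end{abstract}
\maketitle

\section{Introduction}
In this paper, we study the motion of a planet in a resisting medium:
\begin{align}\label{kepler}
\ddot u+D(|u|,|\dot u|)\,\dot u+\frac{u}{|u|^3}=0,\qquad u(t)\in\mathbb R^3\setminus\{0\}.
\end{align}
Our only assumption on the drag coefficient $D=D(r,s)$, in force throughout, is that
\begin{align}\label{M}
D:(0,\infty)^2\to(0,\infty)\ \text{ is $C^1$ and }\ \partial_rD\le0\le\partial_sD.
\end{align}
Thus the medium does not thin out towards the sun, and the resistance grows at least linearly with the speed. The classical example is the family of power laws
\begin{align}\label{power}
D(r,s)=\delta\,\frac{s^\alpha}{r^\beta},\qquad \delta>0,\quad\alpha,\beta\ge0,\qquad \gamma:=\alpha+2\beta-3 .
\end{align}
The energy, the angular momentum and the eccentricity vector,
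\[
E=\frac12|\dot u|^2-\frac1{|u|},\qquad L=u\wedge\dot u,\qquad \cE=\dot u\wedge L-\frac u{|u|},
\]
evolve according to
\begin{align}\label{ELE}
\dot E=-D|\dot u|^2,\qquad \dot L=-DL,\qquad \dot{\cE}=-2D\Big(\cE+\frac u{|u|}\Big).
\end{align}
The eccentricity $e=|\cE|$ satisfies $e^2=1+2E|L|^2$. Collinear motions have $e\equiv1$ and we exclude them: \emph{by a solution we always mean a solution with $L\ne0$}, defined on its maximal forward interval $[0,\omega)$. Following \cite{KO}, we say that a solution \emph{circularizes} if $e(t)\to0$ as $t\to\omega$. The circularization problem is to decide for which drag laws, and for which initial conditions, this occurs.

The problem originates in attempts to explain the small eccentricities of the planets. See \cite{See} and Poincar\'e \cite[Chapter 6]{Poincare} treated the family \eqref{power} by formal averaging over one revolution; we refer to \cite{KO} for the history. Rigorous qualitative results on \eqref{kepler} appear in \cite{CR,Diacu}. For linear drag ($\alpha=\beta=0$), the averaged eccentricity is constant \cite{HC}. In this case, Margheri, Ortega and Rebelo described the global dynamics \cite{MOR14} and proved that $\cE$ has a limit \cite{MOR17}. In \cite{MOR17b} they extended this to a class of coefficients $D=D(r)$ and showed that circularizing solutions exist. For linear drag, Kristiansen \cite{K} proved that the circularizing solutions form a single smooth curve in the reduced phase space, which had been found as a formal series by Haraux \cite{Haraux}. Margheri and Misquero \cite{MM} analyzed \eqref{power} with $\alpha=0$ and found several threshold values of $\beta$. Forces that dissipate energy but preserve $L$ lead to a different problem, see \cite{LR}.

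The determination of all $(\alpha,\beta)$ for which circularization occurs was proposed in \cite[Section 6]{K}, and the strongest result so far is due to Kristiansen and Ortega \cite{KO}. They proved that, for $(\alpha,\beta)\ne(0,0)$, some solution circularizes if and only if $-3<\gamma<0$, and that a nonempty open set of solutions then does so. They also found the limit of $e$ on an open set when $\gamma\ge0$. These open sets come from a local analysis of equilibria after blowup. The authors conjectured, in the discussion following their main theorem, that the same description holds for all solutions with $u(t)\to0$. They left this, and the description of unbounded solutions, open.

We prove this conjecture as a special case of a criterion for all drag laws satisfying \eqref{M}. Let
\begin{align}\label{Dceps}
\Dc(a):=D(a,a^{-1/2}),\qquad \eps(a):=a^{3/2}\Dc(a).
\end{align}
Then $\Dc(a)$ is the drag coefficient on the circular Kepler orbit of radius $a$, and $\eps(a)$ is the ratio of drag to gravity on that orbit. We show that all bounded solutions circularize if and only if
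\begin{align}\label{criterion}
\Dc(a)\to\infty\quad\text{and}\quad\eps(a)\to0\qquad\text{as }a\to0.
\end{align}
If \eqref{criterion} fails, then at most one solution circularizes, up to symmetries.

There are two obstacles. First, averaging is not uniform as $e\to1$. For \eqref{power} with $\gamma\ge-2$, the work done by the drag along a Kepler ellipse of fixed major axis tends to infinity in this limit. Second, a general $D$ has no scaling structure, so blowup does not produce a limiting vector field. The function $\Dc$ may be almost constant over long ranges of scales and then increase abruptly. We therefore work with exact identities, valid for all $e<1$. Monotonicity gives a gain in eccentricity whenever $\Dc$ increases, and we show that the accumulated errors are dominated by the same increments of $\Dc$.

\subsection{Outline}
Section~\ref{sec:setup} introduces our coordinates and states the main results: the criterion (Theorem~\ref{main1}), the limiting eccentricity for strong drag (Theorem~\ref{main2}) and the classification of the power laws (Theorem~\ref{main3}). Theorem~\ref{main1} is proved in Section~\ref{sec:unbounded} for unbounded $D$ and in Section~\ref{sec:bounded} for bounded $D$. Sections~\ref{sec:main2} and \ref{sec:main3} contain the proofs of Theorems~\ref{main2} and \ref{main3}. Section~\ref{sec:disc} discusses the hypotheses and some remaining questions.

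\section{Captured solutions and their eccentricity}\label{sec:setup}
By \eqref{ELE}, each solution stays in a plane, which we identify with $\mathbb C$. We write
\[
u=r\exp(i\theta),\qquad s=|\dot u|,\qquad l=|L|=r^2\dot\theta>0 .
\]
It follows from \eqref{M} that $\Dc$ is nonincreasing and that
\begin{align}\label{sandwich}
\Dc(\max\{r,s^{-2}\})\le D(r,s)\le \Dc(\min\{r,s^{-2}\}).
\end{align}
In particular,
\[
D_*:=\lim_{a\to0}\Dc(a)=\sup D\in(0,\infty].
\]

\begin{lemma}\label{dichotomy}
Every solution is of one of the following two types.
\begin{itemize}
\item Captured: $E\to-\infty$ and $r\to0$ as $t\to\omega$.
\item Escaping: $\omega=\infty$, $E>0$ for all $t$, and $r\to\infty$.
\end{itemize}
\end{lemma}
\begin{proof}
The energy decreases strictly to a limit $E_\omega$. If $E_\omega=-\infty$, then eventually $r\le1/|E|\to0$. Suppose that $E_\omega>-\infty$, so that $\int_0^\omega Ds^2\,dt<\infty$. Since $2/r\le s^2-2E_\omega$, there is an $r_0>0$ such that $s\le1$ implies $r\ge r_0$. Hence $D\le D(r_0,1)+Ds^2$. If $\omega$ were finite, then $\int_0^\omega D\,dt<\infty$ and $l$ would be bounded away from zero. By $l^2/r^2\le s^2\le2E(0)+2/r$, the solution would then stay in a compact subset of $\{L\neq0\}$, which is impossible. So $\omega=\infty$.

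Suppose that $r(t_n)$ is bounded for some $t_n\to\infty$, and put $J_n=[t_n,t_n+1]$. The speed is bounded on $r\ge1$, so $r\le R$ on all $J_n$ for some $R$. For every $\eta>0$ we have $s\le\eta+Ds^2/(\eta D(R,\eta))$ on $J_n$, and therefore $\int_{J_n}s\,dt\to0$. Choose $t_n'$ in the first third and $t_n''$ in the last third of $J_n$ with $s(t_n'),s(t_n'')\to0$. Along a subsequence, $u$ converges uniformly on $J_n$ to a constant $u_*$ with $|u_*|\ge r_0$, and $s$ and $D$ are bounded on $J_n$. Now integrate \eqref{kepler} over $[t_n',t_n'']$. The first two terms tend to zero, while the third has norm at least $\frac13|u_*|^{-2}+o(1)$. This contradiction shows that $r\to\infty$, and hence $E>E_\omega\ge0$.
\end{proof}

The captured solutions are therefore exactly the bounded ones. Their initial conditions form an open set containing $\{E\le0,\,L\ne0\}$. A circularizing solution eventually has $E<0$, so it is captured.

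On $E<0$ we use the variables
\begin{align}\label{abc}
a=-\frac1{2E},\qquad\tau=-\log a,\qquad b=\frac{r\dot r}{\sqrt a},\qquad c=1-\frac ra ,
\end{align}
and the time $\phi$ defined by $dt=r\sqrt a\,d\phi$, with $()'=d/d\phi$. These variables are classical: $a$ is the osculating semi-major axis, and $c+ib$ has modulus $e$ and argument equal to the eccentric anomaly. We have
\begin{align}\label{rsl}
r=a(1-c),\qquad s^2=\frac{1+c}{a(1-c)},\qquad l^2=a(1-e^2),\qquad e^2=b^2+c^2<1.
\end{align}
So $(b,c,\tau)$ are coordinates on the reduced phase space $\{(r,\dot r,l):E<0,\,l>0\}$.

\begin{lemma}\label{coordinates}
Let $g=a^{3/2}D$. Then \eqref{kepler} reduces to
\begin{align}\label{bc}
b'=c+2gbc,\qquad c'=-b-2g(1-c^2),\qquad\tau'=2g(1+c).
\end{align}
Moreover, the functions $U:=-\frac14\log(1-e^2)$ and $\nu:=\frac12\tau+U$ satisfy
\begin{align}\label{Unu}
U'=-gc,\qquad\nu'=g.
\end{align}
\end{lemma}
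\begin{proof}
The equation for $\tau$ follows from $\dot a=-2a^2Ds^2$. Next, $c'=-b-(1-c)\tau'$. The virial identity $\frac d{dt}(r\dot r)=c/r-Dr\dot r$ gives $b'=c-g(1-c)b+\frac12b\tau'$. This proves \eqref{bc}. It follows that $bb'+cc'=-2gc(1-e^2)$, which gives \eqref{Unu}.
\end{proof}

Along a captured solution, $\tau$ increases strictly to $\infty$, and we often use it as the independent variable. By \eqref{rsl}, we have $g=G(\tau,c)$ with
\[
G(\tau,c):=a^{3/2}D\Big(a(1-c),\sqrt{\tfrac{1+c}{a(1-c)}}\Big),\qquad G(\tau,0)=\eps(a).
\]
In Sections~\ref{sec:unbounded} and \ref{sec:bounded}, $\eps$ without an argument means $\eps(a)$.

\begin{lemma}\label{Gprop}
The function $G$ is nondecreasing in $c$. Moreover, if $y\in(-1,1)$ and $0\le\tau_2-\tau_1\le1$, then
\begin{align}\label{BV}
\max_{\tau\in[\tau_1,\tau_2]}G(\tau,y)\le5G(\tau_2,y),\qquad\int_{\tau_1}^{\tau_2}|\partial_\tau G(\tau,y)|\,d\tau\le16G(\tau_2,y).
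\end{align}
\end{lemma}
\begin{proof}
By \eqref{M}, $a^{-3/2}G$ is nondecreasing in both $c$ and $\tau$. This gives the first two claims, since $\exp(3/2)<5$. It also gives $\partial_\tau G\ge-\frac32G$. Hence $|\partial_\tau G|\le\partial_\tau G+3G$, which we integrate.
\end{proof}

\subsection{Main results}
Our first theorem decides which solutions circularize. Its three cases are mutually exclusive and exhaustive.

\begin{theorem}\label{main1}
\textnormal{(The circularization criterion.)}
\begin{itemize}
\item[(i)] If $D_*=\infty$ and $\eps(a)\to0$ as $a\to0$, then every captured solution circularizes. Moreover, $\theta\to\infty$, and $\omega<\infty$ if and only if $\int_0^1\frac{da}{a\Dc(a)}<\infty$.
\item[(ii)] If $D_*<\infty$, then exactly one solution circularizes, up to time translations and orthogonal transformations of $\mathbb R^3$. Along every captured solution, $\cE$ converges to a vector of length less than $1$.
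\item[(iii)] If $\limsup_{a\to0}\eps(a)>0$, then no solution circularizes.
\end{itemize}
\end{theorem}

For instance, (i) applies to quadratic drag in an exponential atmosphere, $D=\delta s\exp(-r)$, and to the mixed law $D=\delta_1+\delta_2s$ with $\delta_1,\delta_2>0$. It also applies to $D=\log(2+1/r)$, where circularization takes infinite time. This never happens for the power laws with $(\alpha,\beta)\ne(0,0)$, see \cite{KO}. For constant $D$, part (ii) is contained in \cite{MOR17,K}.

In case (iii), we find the limit of $e$ whenever $\eps$ has a limit.

\begin{theorem}\label{main2}
\textnormal{(The limiting eccentricity.)} Suppose that $\eps(a)\to\lambda\in(0,\infty]$ as $a\to0$. Then every captured solution satisfies
\[
\lim_{t\to\omega}e(t)=\min\{1,2\lambda\}.
\]
If $\lambda<\frac12$, then $\theta\to\infty$ and $d\log r/d\theta\to-2\lambda/\sqrt{1-4\lambda^2}$. If $\lambda>\frac12$, then $\theta$ has a finite limit $\theta_\omega$ and $\cE\to-\exp(i\theta_\omega)$.
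\end{theorem}

For the power laws, $\Dc(a)=\delta a^{-(\gamma+3)/2}$ and $\eps(a)=\delta a^{-\gamma/2}$. We obtain the following classification.

\begin{theorem}\label{main3}
\textnormal{(The power laws.)} Let $D$ be given by \eqref{power} with $(\alpha,\beta)\ne(0,0)$. The following holds for every captured solution.
\begin{itemize}
\item[(a)] If $\gamma<0$, then $e\to0$, $\theta\to\infty$ and $\omega<\infty$.
\item[(b)] If $\gamma=0$, then $e\to\min\{1,2\delta\}$ and $\omega<\infty$.
\item[(c)] If $\gamma>0$, then $e\to1$, both $\theta$ and $\cE$ converge, and $\dot r\sim-(r^{\beta-2}/\delta)^{1/(\alpha+1)}$. In this case, $\omega=\infty$ if and only if $\beta\ge\alpha+3$.
\end{itemize}
Escaping solutions exist if and only if $\beta>1$, or $\gamma>0$, or
\begin{align}\label{threshold}
\gamma=0\quad\text{and}\quad F(k):=k-2-2\delta k^{(\alpha+1)/2}\ge0\ \text{ for some }k>2.
\end{align}
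In particular, if $\beta\le1$ and $\gamma<0$, then every solution circularizes.
\end{theorem}

\begin{remark}
For $\gamma=0$, condition \eqref{threshold} holds for all $\delta$ if $\alpha<1$, and for $\delta<\frac12$ if $\alpha=1$. If $\alpha>1$, it holds for $\delta\le\frac2{\alpha-1}\big(\frac{\alpha-1}{2\alpha+2}\big)^{(\alpha+1)/2}$.

For $\alpha=0$, parts of Theorem~\ref{main3} are found in \cite{MM}. On some open set of initial conditions, (a)--(c) correspond to the main theorem of \cite{KO}, with two small differences from the arXiv version of that paper. The critical limit $4\delta^2$ stated there is the limit of $|\cE|^2$. Also, the borderline case $\beta=\alpha+3$, in which $r$ decays exponentially, is listed there with $\omega<\infty$.
\end{remark}

\section{Proof of Theorem~\ref{main1}: unbounded drag coefficients}\label{sec:unbounded}
We prove (i) in three steps. In Section~\ref{sec:31}, we show that $U$ decreases by a nonnegative gain, up to an error $O(\eps)$ per unit of $\tau$. In Section~\ref{sec:32}, we show that an eccentric orbit loses a definite share of its major axis where $r$ is definitely smaller than $a$. In Section~\ref{sec:33}, we use this to compare gain and error. Part (iii) is proved in Section~\ref{sec:34}. Throughout, we fix a captured solution.

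\subsection{Almost monotonicity of the eccentricity}\label{sec:31}
For a $\tau$-interval $I$, define the gain
\begin{align}\label{Gamma}
\Gamma(I):=\int_I\Big(1-\frac\eps g\Big)\frac c{2(1+c)}\,d\tau .
\end{align}
The integrand is nonnegative by Lemma~\ref{Gprop}. To bring out this term, we add the virial correction $\eps b$ to $U$. For linear drag, a correction of this kind appears in \cite[Section 4.1]{K}; the virial identity is also used in \cite{HC}.

\begin{lemma}\label{almost}
Let $I=[\tau_1,\tau_2]$ have length at most $1$, and suppose that $\eps_2:=G(\tau_2,0)\le\frac1{100}$. Then
\[
U(\tau_2)-U(\tau_1)\le-\Gamma(I)+30\eps_2.
\]
\end{lemma}
\begin{proof}
By \eqref{bc} and \eqref{Unu},
\begin{align}\label{corrector}
(U+\eps b)'=-(g-\eps)c+2\eps bc\,\nu'+b\eps' .
\end{align}
The first term on the right integrates to $-\Gamma(I)$. We have $|b|\le1$, $|2bc|\le1$ and $\nu'>0$. Writing $\Delta$ for increments over $I$ and using \eqref{BV} with $y=0$, we obtain
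\[
\Delta U\le-\Gamma(I)+22\eps_2+5\eps_2\Delta\nu .
\]
Therefore $\Delta\nu\le\frac12+\Delta U\le0.72+0.05\Delta\nu$, so $\Delta\nu\le1$. The claim follows.
\end{proof}

\subsection{An occupation estimate}\label{sec:32}
The next lemma replaces averaging. It requires neither that $g$ be small along the solution, nor that a revolution be completed within the interval.

\begin{lemma}\label{occupation}
Suppose that $\eps(a)\to0$. Fix $e_0\in(0,1)$ and $h\in(0,1]$, and put $c_0=e_0^2/5$. There is a $T$ such that the following holds. If $e\ge e_0$ on an interval $I\subset[T,\infty)$ of length $h$, then the set $\{\tau\in I:c(\tau)\ge c_0\}$ has measure $A\ge c_0h/2$.
\end{lemma}
\begin{proof}
Let $\chi=b(1+c)$. By \eqref{bc} and $1+c<2$,
\begin{align}\label{chi}
\chi'=c(1+c)-b^2+b(2c-1)\tau'\le(1+c)\Big(c-\frac{b^2}2\Big)+3\tau'.
\end{align}
We always have $c-b^2/2\le1$. Where $c<c_0$ and $e\ge e_0$, we have
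\[
c-\frac{b^2}2=c+\frac{c^2}2-\frac{e^2}2\le c_0+\frac{c_0^2}2-\frac{5c_0}2\le-c_0 .
\]
Put $\bar g(\tau)=G(\tau,c_0)$. By Lemma~\ref{Gprop}, $\bar g\le g$ where $c\ge c_0$, and $\bar g\ge g$ where $c<c_0$. Since $g(1+c)=\tau'/2$, it follows from \eqref{chi} that
\[
\bar g\,\frac{d\chi}{d\tau}\le3\bar g+\begin{cases}1/2&\text{if }c\ge c_0,\\-c_0/2&\text{if }c<c_0.\end{cases}
\]
Let $\varsigma=(1-c_0)/(1+c_0)$. Then \eqref{sandwich} gives $\bar g\le\varsigma^{-3/2}\eps(\varsigma a)\to0$. Integration by parts, $|\chi|\le2$ and \eqref{BV} show that $\int_I\bar g\,d\chi=o(1)$ as $T\to\infty$. Consequently $A-c_0(h-A)\ge-o(1)$. Since $c_0<\frac15$, the claim follows.
\end{proof}

\subsection{A discrete Lyapunov function}\label{sec:33}
Assume the hypotheses of (i). Fix $e_0\in(0,1)$, put $c_0=e_0^2/5$, and define $h\in(0,1)$ by $\exp(-2h)=1-c_0$. Set
\[
I_n=[nh,(n+1)h],\quad a_n=\exp(-nh),\quad p_n=\eps(a_n),\quad m_n=1-\frac{\Dc(a_n)}{\Dc(a_{n+1})}\in[0,1).
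\]
We have $p_n\to0$. Since $D_*=\infty$, the product $\prod(1-m_n)$ is zero, and therefore
\begin{align}\label{diverge}
\sum m_n=\infty .
\end{align}
In the following, $n$ is large. We call $n$ \emph{eccentric} if $e\ge e_0$ on all of $I_n$.

If $\tau\in I_n$ and $c\ge c_0$, then $s^{-2}\le r\le a_n(1-c_0)=a_{n+2}$. By \eqref{sandwich}, $D\ge\Dc(a_{n+2})$ at such times, while $\Dc(a)\le\Dc(a_{n+1})$. Hence $1-\eps/g\ge m_{n+1}$ there. For eccentric $n$, \eqref{Gamma} and Lemma~\ref{occupation} now give
\begin{align}\label{gain}
\Gamma(I_n)\ge\kappa m_{n+1},\qquad\kappa:=c_0^2h/8 .
\end{align}
The errors $30p_{n+1}$ in Lemma~\ref{almost} need not be summable, and they need not be smaller than the gains term by term. However, with $\varrho=\exp(-3h/2)$ we have $\varrho p_{n+1}=(1-m_{n+1})p_{n+2}$. Putting $K=30/(1-\varrho)$, this gives
\begin{align}\label{telescope}
30p_{n+1}=K(p_{n+1}-p_{n+2})+Kp_{n+2}m_{n+1}.
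\end{align}
So the error is a telescoping term plus a small multiple of the gain. Define
\[
\widetilde U_n:=U(nh)+Kp_{n+1}\ge0.
\]
For eccentric $n$, Lemma~\ref{almost}, \eqref{gain} and \eqref{telescope} yield
\begin{align}\label{decrease}
\widetilde U_{n+1}\le\widetilde U_n-(\kappa-Kp_{n+2})m_{n+1}\le\widetilde U_n-\frac\kappa2m_{n+1}.
\end{align}
If $n$ is not eccentric, then $U<U_0:=-\frac14\log(1-e_0^2)$ at some point of $I_n$. Applying Lemma~\ref{almost} from that point on, we get
\begin{align}\label{reset}
\widetilde U_{n+1}\le U_0+30p_{n+1}+Kp_{n+2}.
\end{align}
By \eqref{diverge} and \eqref{decrease}, infinitely many $n$ are not eccentric. Then \eqref{decrease} and \eqref{reset} imply that $\limsup\widetilde U_n\le U_0$. Applying Lemma~\ref{almost} within each $I_n$, we conclude that $\limsup_{\tau\to\infty}U\le U_0$. Since $e_0$ was arbitrary, $e\to0$.

Finally, we have
\[
\frac{d\theta}{d\tau}=\frac{\sqrt{1-e^2}}{2g(1-c^2)},\qquad\frac{dt}{d\tau}=\frac{1-c}{2(1+c)D},
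\]
and eventually $\Dc(2a)\le D\le\Dc(a/2)$ by \eqref{sandwich}. Hence $g\to0$ and $\theta\to\infty$, and $\omega$ is finite precisely when $\int^\infty d\tau/\Dc(a)<\infty$. This proves (i).

\subsection{Absence of circularization}\label{sec:34}
Suppose that $\eps(a_n)\ge\lambda>0$ for some sequence $a_n\to0$, and that $e\to0$ along some solution. For large $n$ and $a\in[a_n/4,a_n/2]$, we have $\max\{r,s^{-2}\}\le a_n$. Hence $D\ge\Dc(a_n)$ and $g\ge\lambda/8$. On the corresponding $\tau$-intervals, which have length $\log2$,
\begin{align}\label{ctau}
\frac{dc}{d\tau}=-\frac b{2g(1+c)}-(1-c)
\end{align}
therefore tends uniformly to $-1$. This contradicts $c\to0$ and proves (iii).

\section{Proof of Theorem~\ref{main1}: bounded drag coefficients}\label{sec:bounded}
We now assume that $D_*<\infty$ and put $\beps(\tau)=D_*a^{3/2}$. Then $G\le\beps$, and $\beps$ decays exponentially in $\tau$. The letter $C$ denotes constants that may change from line to line.

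\subsection{Convergence of the eccentricity vector}
Summing Lemma~\ref{almost} over unit intervals gives $U(\tau_2)\le U(\tau_1)+C\beps(\tau_1)$ for all large $\tau_1\le\tau_2$. Since $U\ge0$, it follows that $U$ has a finite limit. So $e\to e_\omega\in[0,1)$.

If $e_\omega=0$, then $\cE\to0$. Otherwise, write $\cE=e\exp(i\varpi)$ for large $\tau$. From $\exp(-i\theta)\cE=l^2/r-1-il\dot r$ and \eqref{ELE}, we get $e^2\dot\varpi=-2Dl\dot r$. Equivalently, $\varpi'=-\Theta gb$ with $\Theta=2\sqrt{1-e^2}/e^2$. Let $\Psi(\tau,c)=\int_0^cG(\tau,y)\,dy$. Since $b=-c'-(1-c)\tau'$,
\[
\frac{d\varpi}{d\tau}=\Theta\Big(\frac{d}{d\tau}\big[\Psi(\tau,c(\tau))\big]-\partial_\tau\Psi+g(1-c)\Big).
\]
Both $\Theta$ and $d\Theta/d\tau$ are bounded, because $dU/d\tau=-c/(2(1+c))$ is bounded and $e_\omega\in(0,1)$. Moreover, $|\Psi|\le\beps$. By \eqref{BV}, the integral of $|\partial_\tau\Psi|$ along the solution over $[\tau_1,\tau_1+1]$ is at most $32\beps(\tau_1)$. Integrating the first term by parts, we find that the oscillation of $\varpi$ on $[\tau_1,\tau_1+1]$ is $O(\beps(\tau_1))$. Hence $\varpi$ converges, and so does $\cE$.

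\subsection{Existence and asymptotics of circularizing solutions}
Let $f(\tau)=\Dc(\exp(-\tau))$, and define
\[
\vartheta(\tau):=1-\frac{f(\tau-2)}{D_*}+\beps(\tau),\qquad V:=U+\eps b+\eps^2 .
\]
The function $\vartheta$ decreases to zero. Since $U\ge e^2/4$,
\begin{align}\label{Vlower}
4V\ge c^2+(b+2\eps)^2 .
\end{align}

\begin{lemma}\label{Vlemma}
There is an absolute constant $C$ such that the following holds. Suppose that $e\le\eta\le\frac12$ on $[\tau_1,\tau_2]$ and that $\vartheta_1:=\vartheta(\tau_1)\le\frac12$. Then, with $\beps_1:=\beps(\tau_1)$,
\[
|V(\tau_2)-V(\tau_1)|\le C\vartheta_1(\eta^2+\beps_1^2).
\]
\end{lemma}
\begin{proof}
We have $d\eps/d\tau=-\frac32\eps+a^{3/2}\,df/d\tau$, so \eqref{corrector} gives
\begin{align}\label{Vtau}
\frac{dV}{d\tau}=-\Big(1-\frac\eps g\Big)\frac c{2(1+c)}+\frac{\eps bc}{1+c}+(b+2\eps)a^{3/2}\frac{df}{d\tau}-\frac32(b+2\eps)\eps .
\end{align}
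By \eqref{sandwich} and \eqref{rsl}, both $D$ and $f(\tau)$ lie in $[f(\tau-3\eta),f(\tau+3\eta)]$, and $D\ge D_*/2$. As $f$ is nondecreasing with limit $D_*$, this implies
\[
\Big|1-\frac\eps g\Big|\le2\vartheta_1,\qquad
\int_{\tau_1}^{\tau_2}\Big|1-\frac\eps g\Big|\,d\tau\le\frac2{D_*}\int_{\tau_1}^\infty\big(f(\tau+3\eta)-f(\tau-3\eta)\big)\,d\tau\le12\eta\vartheta_1 .
\]
The first three terms of \eqref{Vtau} therefore integrate to $O(\vartheta_1\eta^2)$, $O(\beps_1\eta^2)$ and $O(\vartheta_1\beps_1(\eta+\beps_1))$, respectively. For the last term, we use \eqref{ctau} to write
\[
(b+2\eps)\eps=-2\eps^2\frac{dc}{d\tau}+2\eps^2c+\eps b\Big(1-\frac\eps{g(1+c)}\Big).
\]
The first two terms here integrate to $O(\beps_1^2\eta)$. For the first, we integrate by parts and use $\int_{\tau_1}^\infty|d\eps|\le2\beps_1$. The third term integrates to $O(\beps_1\eta(\vartheta_1+\eta))$. Since $\beps_1\le\vartheta_1$, all these bounds are $O(\vartheta_1(\eta^2+\beps_1^2))$.
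\end{proof}

\begin{proposition}\label{existence}
There exists a circularizing solution. Every circularizing solution satisfies
\begin{align}\label{asymp}
b=-(2+o(1))\beps,\qquad c=o(\beps)\qquad\text{as }\tau\to\infty.
\end{align}
\end{proposition}
\begin{proof}
Fix a large $\tau_0$. For $T>\tau_0$, consider the solution with $b=c=0$ at $\tau=T$, and follow it backwards in $\tau$. Suppose that $\eta:=\max_{[\tau_1,T]}e\le\frac12$ for some $\tau_1\ge\tau_0$. Since $V(T)\le\beps_1^2$, Lemma~\ref{Vlemma} and \eqref{Vlower} give
\[
\eta\le4\beps_1+C\sqrt{\vartheta_1}\,(\eta+\beps_1).
\]
If $\tau_0$ is large enough, this implies $\eta\le5\beps_1<\frac12$. By continuation, the solution exists on $[\tau_0,T]$ and satisfies $e\le5\beps$ there. Let $T\to\infty$ along a sequence for which the values at $\tau_0$ converge. The limit solution satisfies $e\le5\beps$ on $[\tau_0,\infty)$, so it circularizes.

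Now take any circularizing solution and a large $\tau_1$, and put $\eta=\sup_{\tau\ge\tau_1}e$. Since $V\to0$, Lemma~\ref{Vlemma} on $[\tau,\infty)$ and \eqref{Vlower} give
\[
c^2+(b+2\eps)^2\le C\vartheta_1(\eta^2+\beps_1^2)\qquad\text{for all }\tau\ge\tau_1 .
\]
This shows first that $\eta\le3\beps_1$. Taking $\tau=\tau_1$ and using $\eps/\beps\to1$, we then obtain \eqref{asymp}.
\end{proof}

\subsection{Uniqueness}
We have no pointwise bounds on the derivatives of $D$. Instead, we use that $r$ and $s$ are eventually monotone along a circularizing solution, which makes these derivatives integrable along it.

Consider two circularizing solutions, indexed by $j=1,2$. Let $T$ be large, and choose the origin of $\phi$ on each solution so that $\tau_j(0)=T$. Below, $o(1)$ refers to $T\to\infty$ and is uniform in $\phi\ge0$. By \eqref{bc}, $(\exp(\frac32\tau_j))'=3D_*(1+o(1))$, and hence $\tau_2-\tau_1=o(1)$. Write $\beps$ for the function $\beps(\tau_1(\phi))$. Then $g_j=(1+o(1))\beps$, and \eqref{asymp} holds for both solutions with this $\beps$.

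Let $x_j=(\log r_j,\log s_j)$. From
\[
(\log r)'=\frac b{1-c},\qquad(\log s)'=-g(1-c)-\frac b{1-c^2},
\]
we get $x_j'=\beps\,(-2+o(1),1+o(1))$. The same is then true of $x^y:=(1-y)x_1+yx_2$ for $y\in[0,1]$. Let $\widehat D$ denote $D$ as a function of $(\log r,\log s)$. By \eqref{M}, $(\widehat D(x^y))'\ge\frac12\beps\,|\nabla\widehat D(x^y)|$. Moreover, $\widehat D\le D_*$ and $\widehat D(x^y(0))=D_*-o(1)$. Consequently,
\begin{align}\label{Qint}
Q:=\beps\int_0^1|\nabla\widehat D(x^y)|\,dy+\beps^2\qquad\text{satisfies}\qquad\int_0^\infty Q\,d\phi=o(1).
\end{align}

Put $\zeta=c+ib$, so that $\zeta'=i\zeta-2g+2gc\zeta$ by \eqref{bc}. With $\nu$ as in \eqref{Unu}, define
\[
Z=|\zeta_2-\zeta_1|,\qquad\mu=\nu_2-\nu_1,\qquad N_\pm=Z\pm4|\mu|.
\]
Since $U_2-U_1=O(\beps Z)$, we have $\tau_2-\tau_1=2\mu+O(\beps Z)$ and $|x_2-x_1|\le CN_+$. Applying the mean value theorem to both factors of $g=a^{3/2}D$, we find
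\[
\mu'=g_2-g_1=-(3+o(1))\beps\mu+O(QN_+).
\]
The rotation $i\zeta$ does not change $Z$, and $|c_2\zeta_2-c_1\zeta_1|\le C\beps Z$. So, for almost all $\phi$,
\[
|\mu|'\le-2\beps|\mu|+CQN_+,\qquad|Z'|\le7\beps|\mu|+CQN_+ .
\]
It follows that $N_+'\le CQN_+$ and $N_-'\ge-CQN_+$. At $\phi=0$ we have $\mu=O(\beps Z)$, so $N_\pm(0)=(1+o(1))Z(0)$. Gronwall's inequality and \eqref{Qint} now give $N_+\le(1+o(1))Z(0)$, and then
\[
Z(\phi)\ge N_-(\phi)\ge(1-o(1))Z(0)\qquad\text{for all }\phi\ge0.
\]
Both solutions circularize, so $Z(\phi)\to0$ as $\phi\to\infty$. Hence $Z(0)=0$ for large $T$, and the two solutions have the same orbit in the reduced phase space. This orbit determines $u$ up to a time translation and an orthogonal transformation. The proof of Theorem~\ref{main1} is complete.

\section{Proof of Theorem~\ref{main2}}\label{sec:main2}
We use scale-invariant variables in the spirit of McGehee \cite{McGehee}:
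\[
\xi=\frac{\dot r}s\in(-1,1),\qquad k=rs^2>0,\qquad d\sigma=\frac sr\,dt,\qquad\Phi=r^{3/2}D .
\]
They are defined for both signs of $E=(k-2)/(2r)$. Using $\dot s=-Ds-\xi/r^2$ and the virial identity, we obtain
\begin{equation}\label{xik}
\begin{aligned}
\frac{d\xi}{d\sigma}&=(1-\xi^2)\Big(1-\frac1k\Big),&\qquad\frac{d\log r}{d\sigma}&=\xi,\\
\frac{dk}{d\sigma}&=(k-2)\xi-2\sqrt k\,\Phi,&\frac{d\theta}{d\sigma}&=\sqrt{1-\xi^2}.
\end{aligned}
\end{equation}
Moreover,
\begin{align}\label{exik}
1-e^2=k(2-k)(1-\xi^2),\qquad\Big|\cE+\frac ur\Big|=k\sqrt{1-\xi^2}.
\end{align}
By Lemma~\ref{dichotomy}, $|\log r|\to\infty$, so $\sigma\to\infty$ along every solution. By \eqref{sandwich},
\begin{align}\label{Phi}
\Phi\text{ lies between }\eps(r)\text{ and }k^{3/2}\eps(r/k),\qquad(k-1)(\Phi-\eps(r))\ge0.
\end{align}
We fix a captured solution and consider large $\sigma$. Then $r\to0$ and $k=1+c\in(0,2)$.

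\subsection{The case $\lambda>\frac12$}\label{sec:51}
Choose $\lambda_1\in(\frac12,\lambda)$ and $k_0\in(0,1)$ with $2-k_0<2\lambda_1k_0^2$. For large $\sigma$ and $k\ge k_0$, \eqref{Phi} gives $\Phi\ge\lambda_1k_0^{3/2}$, and therefore
\[
\frac{dk}{d\sigma}\le2-k_0-2\lambda_1k_0^2<0 .
\]
So eventually $k\le k_0$. From then on, $\frac d{d\sigma}\operatorname{artanh}\xi\le1-1/k_0<0$, and $\xi\to-1$ exponentially in $\sigma$. By \eqref{xik}, $\theta$ converges. By \eqref{exik}, $\cE\to-\exp(i\theta_\omega)$ and $e\to1$. If $\lambda=\infty$, then $k_0$ can be taken arbitrarily small, so in that case we also have $k\to0$.

\subsection{The case $0<\lambda\le\frac12$}\label{sec:52}
Put $y=\xi+2\lambda$ and
\[
W=\int_{-2\lambda}^\xi\frac{x+2\lambda}{1-x^2}\,dx-\frac12\log(1-c^2).
\]
Then $W\ge\frac12(y^2+c^2)$, and $W\to0$ as $(y,c)\to(0,0)$. This includes $\lambda=\frac12$, where the integrand is $1/(1-x)$. Let $\psi=\sqrt{1+c}/(1-c)$, and note that $c(\psi-1)\ge c^2/2$. By \eqref{xik} and \eqref{Phi},
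\begin{align}\label{Wsigma}
\frac{dW}{d\sigma}=\frac{2c}{1+c}(\lambda-\psi\Phi)\le\frac{-\eps(r)c^2+2|c|\,|\lambda-\eps(r)|}{1+c}\le-\frac\lambda2\,\frac{c^2}{1+c}+o(1).
\end{align}
In the last step, the term containing $|\lambda-\eps(r)|$ is absorbed by the negative term if $|c|\ge\frac12$, and it is $o(1)$ otherwise.

Next, we have $|\sqrt k\,\Phi-\lambda|\le C|c|+o(1)$. For $k\ge\frac12$ this follows from \eqref{Phi}, and for $k<\frac12$ it follows from $0<\Phi\le\eps(r)$. Hence $dc/d\sigma=-y+O(|c|)+o(1)$, and
\begin{align}\label{cross}
\frac d{d\sigma}(cy)\le\frac{c^2}{1+c}-y^2+C|cy|+o(1)\le C\frac{c^2}{1+c}-\frac{y^2}2+o(1).
\end{align}
Let $\widetilde W=W+\kappa cy$ with $\kappa>0$ small. By \eqref{Wsigma} and \eqref{cross}, there is a $\kappa'>0$ such that
\[
\widetilde W\ge\frac14(y^2+c^2),\qquad\frac{d\widetilde W}{d\sigma}\le-\kappa'(y^2+c^2)+o(1).
\]
For each $\eta>0$, the quantity $y^2+c^2$ is bounded away from zero on $\{\widetilde W\ge\eta\}$. On that set, $d\widetilde W/d\sigma$ is therefore eventually less than a negative constant. It follows that $\widetilde W\to0$, that is, $k\to1$ and $\xi\to-2\lambda$. Now \eqref{exik} gives $e\to2\lambda$, and \eqref{xik} gives the statements about $\theta$ for $\lambda<\frac12$. This completes the proof.

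\section{Proof of Theorem~\ref{main3}}\label{sec:main3}
For the power laws, the equation for $k$ in \eqref{xik} reads
\begin{align}\label{kpower}
\frac{dk}{d\sigma}=(k-2)\xi-2\eps(r)k^{(\alpha+1)/2},\qquad\eps(r)=\delta r^{-\gamma/2}.
\end{align}

\subsection{Captured solutions}
Part (a) follows from Theorem~\ref{main1}(i), since $\Dc(a)=\delta a^{-(\gamma+3)/2}$ with $\gamma>-3$. The limits of $e$, $\theta$ and $\cE$ in (b) and (c) follow from Theorem~\ref{main2}, with $\lambda=\delta$ and $\lambda=\infty$, respectively.

If $\gamma=0$, then $\xi$ has a negative limit by Section~\ref{sec:main2}. So $r$ decays exponentially in $\sigma$, and \eqref{kpower} shows that $k$ stays away from zero. Hence $\omega=\int r^{3/2}k^{-1/2}\,d\sigma<\infty$.

If $\gamma>0$, then $\xi\to-1$ and $k\to0$ by Section~\ref{sec:51}. Let $Y=r^2sD=\delta s^{\alpha+1}r^{2-\beta}$ be the ratio of drag to gravity. Since $d\log s/d\sigma=-(Y+\xi)/k$,
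\[
k\,\frac{d\log Y}{d\sigma}=-(\alpha+1)(Y+\xi)+(2-\beta)k\xi=(\alpha+1)(1-Y)+o(1).
\]
As $0<k<2$, this forces $Y\to1$. Hence $\dot r=\xi s\sim-(r^{\beta-2}/\delta)^{1/(\alpha+1)}$. Finally, $\omega=\infty$ if and only if $\int_0^1r^{-(\beta-2)/(\alpha+1)}\,dr=\infty$, that is, $\beta\ge\alpha+3$.

\subsection{Nonexistence of escaping solutions}
Suppose that $\beta\le1$, $\gamma\le0$ and that \eqref{threshold} fails. An escaping solution has $k>2$ and $r\to\infty$, and $\xi\to1$ by \eqref{xik}. If $\alpha<1$, then eventually $\dot s\le-Ds$, so
\[
\frac d{dt}s^{1-\alpha}\le-(1-\alpha)\delta\,r^{-\beta}\dot r .
\]
This is impossible, because $\int^\infty r^{-\beta}dr=\infty$. Now let $\alpha\ge1$. If $\gamma<0$, then eventually $\eps(r)\ge1$, and \eqref{kpower} gives $dk/d\sigma\le-2$. If $\gamma=0$, then $dk/d\sigma\le F(k)\le\sup_{k\ge2}F$. This supremum is negative: either $F\to-\infty$, or $\alpha=1$, $\delta=\frac12$ and $F\equiv-2$. In each case we contradict $k>2$.

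\subsection{Existence of escaping solutions}
By Lemma~\ref{dichotomy}, it suffices to find a solution with $k>2$ for all forward time. Recall that $\xi$ increases while $k>1$.

If $\gamma>0$, then $\eps(r)\to0$ as $r\to\infty$. By \eqref{kpower}, the set $\{k\ge3,\ \xi\ge\frac12,\ r\ge R\}$ is forward invariant for large $R$.

If $\beta>1$, start at $r=R>2$, $s=2$, $\xi=\frac12$. As long as $s\ge1$, we have $k>2$, $\xi\ge\frac12$, $s\le2$ and
\[
\frac{ds}{dr}=-\frac D\xi-\frac1{r^2s}\ge-2^{\alpha+1}\delta r^{-\beta}-r^{-2}.
\]
The right hand side is integrable at infinity, so $s>1$ for all time if $R$ is large.

Finally, suppose that \eqref{threshold} holds. Then there is a $k_*>2$ with either $F(k_*)>0$ or $F(k_*)=\frac{dF}{dk}(k_*)=0$. In both cases $F(k)\ge-C(k-k_*)^2$ near $k_*$. Put $z=1-\xi$. For $k\ge2$ and $z\le1$, we have $dz/d\sigma\le-z/2$ and $dk/d\sigma=F(k)-(k-2)z$. On the line $k=k_*+2k_*z$, this gives
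\[
\frac d{d\sigma}(k-2k_*z)\ge2z-O(z^2)>0
\]
for small $z>0$. Hence $\{k\ge k_*+2k_*z,\ 0<z\le z_0\}$ is forward invariant for small $z_0$. This completes the proof.

\section{Discussion}\label{sec:disc}
We have shown that, for monotone drag laws, circularization is decided by two limits of the single function $\Dc$. If two solutions that are not related by a symmetry circularize, then all bounded solutions do. The two thresholds found for the power laws have different origins. At $\gamma=-3$, the total gain in \eqref{diverge} becomes finite, and the orbit retains a limiting eccentricity that depends on the initial condition. At $\gamma=0$, the drag itself sustains an eccentricity of size $2\eps$. This forced eccentricity appears both in \eqref{asymp} and in Theorem~\ref{main2}.

Some assumption like \eqref{M} should be necessary for a criterion in terms of $\Dc$ alone. The following calculation is only formal. For \eqref{power} with arbitrary real exponents,
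\[
\frac{G(\tau,c)}{G(\tau,-c)}=\Big(\frac{1+c}{1-c}\Big)^{\alpha+\beta},
\]
so the mean of $U'=-gc$ over a Kepler ellipse has the sign of $-(\alpha+\beta)$. The exponents $\alpha=-\frac12$, $\beta=\frac13$ satisfy \eqref{criterion} but not \eqref{M}, and for them averaging predicts growing eccentricity.

Within the class \eqref{M}, two natural questions remain. If $\eps(a)$ has no limit as $a\to0$, then Theorem~\ref{main1} excludes circularization, but we have not described the set of limit points of $e$. We have also not determined the rate at which $e\to0$ in case (i). Beyond two bodies, it would be interesting to know whether the criterion persists for the innermost planet of a planetary system, where the mutual perturbations destroy the invariance of $L=0$.

\begin{thebibliography}{99}
\bibitem{CR} J.~L. Corne and N.~Rouche. Attractivity of closed sets proved by using a family of Liapunov functions. \emph{J. Differential Equations}, 13:231--246, 1973.
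\bibitem{Diacu} F.~Diacu. Two-body problems with drag or thrust: qualitative results. \emph{Celest. Mech. Dyn. Astron.}, 75:1--15, 1999.
\bibitem{HC} B.~Hamilton and M.~Crescimanno. Linear frictional forces cause orbits to neither circularize nor precess. \emph{J. Phys. A}, 41:235205, 2008.
\bibitem{Haraux} A.~Haraux. On a linearly damped 2 body problem. arXiv:2012.08293, 2020.
\bibitem{K} K.~U. Kristiansen. Revisiting the Kepler problem with linear drag using the blowup method and normal form theory. arXiv:2303.00283, 2023.
\bibitem{KO} K.~U. Kristiansen and R.~Ortega. Circularization in the damped Kepler problem. arXiv:2312.07249, 2023.
\bibitem{LR} M.~Lazarotto and C.~Ragazzo. An angular-momentum preserving dissipative model for the point-mass $N$-body problem. arXiv:2603.12452, 2026.
\bibitem{MM} A.~Margheri and M.~Misquero. A dissipative Kepler problem with a family of singular drags. \emph{Celest. Mech. Dyn. Astron.}, 132:17, 2020.
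\bibitem{MOR14} A.~Margheri, R.~Ortega, and C.~Rebelo. Dynamics of Kepler problem with linear drag. \emph{Celest. Mech. Dyn. Astron.}, 120:19--38, 2014.
\bibitem{MOR17} A.~Margheri, R.~Ortega, and C.~Rebelo. First integrals for the Kepler problem with linear drag. \emph{Celest. Mech. Dyn. Astron.}, 127:35--48, 2017.
\bibitem{MOR17b} A.~Margheri, R.~Ortega, and C.~Rebelo. On a family of Kepler problems with linear dissipation. \emph{Rend. Istit. Mat. Univ. Trieste}, 49:265--286, 2017.
\bibitem{McGehee} R.~McGehee. Triple collision in the collinear three-body problem. \emph{Invent. Math.}, 27:191--227, 1974.
\bibitem{Poincare} H.~Poincar\'e. \emph{Le\c cons sur les hypoth\`eses cosmogoniques}. Hermann, Paris, 1911.
\bibitem{See} T.~J.~J. See. \emph{Researches on the Evolution of the Stellar Systems, Vol. II: The Capture Theory of Cosmical Evolution}. Nichols, Lynn, 1910.
\end{thebibliography}
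\end{document}
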